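\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\O}{\mathscr{O}}

\title{Hearing the shape of a drum in a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether a planar domain is determined by the eigenvalues of its Laplacian in a constant magnetic field, known for infinitely many field strengths. With the Dirichlet condition, we prove that every ellipse, and every analytic domain with one simple vertex, is determined among all smooth simply connected domains. With the Neumann condition, every simply connected analytic domain is determined. The proof continues the quantization rule of edge states analytically in the energy. At one Landau level this rule produces the modified KdV integrals of the curvature, and at infinite energy it produces the distribution of the curvature, with and without a weight.
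\end{abstract}

\maketitle

\section{Motivations and results}

\subsection{About the magnetic inverse problem}
In this article, a \emph{domain} is a bounded, simply connected open set $\Omega\subset\R^2$ with $C^\infty$ boundary. It is \emph{analytic} if its boundary is real-analytic. For $B\in\R$, consider
\[
H_B=(-i\nabla+B\mathbf A)^2,\qquad \mathbf A=\tfrac12(-x_2,x_1),
\]
with form domain $H^1_0(\Omega)$ (Dirichlet case) or $H^1(\Omega)$ (Neumann case). Its spectrum is even in $B$. For $B>0$ we set
\[
h=B^{-1},\qquad \hbar=h^{1/2},\qquad \mathscr L_h=h^2H_B.
\]
We denote by $L$ the length of $\partial\Omega$ and by $\kappa(s)$ its curvature in counterclockwise arclength, and we write $\oint$ for $\int_0^L\dd s$. A \emph{vertex} is a critical point of $\kappa$. Objects attached to a second domain $\tilde\Omega$ carry a tilde.

\begin{definition}
Fix the boundary condition. Two domains are \emph{magnetically isospectral} if, for infinitely many $B$, their operators $H_B$ have the same eigenvalues with multiplicities. A domain is \emph{magnetically determined} if every domain magnetically isospectral to it is congruent to it.
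\end{definition}

Which domains are magnetically determined? This is the magnetic form of Kac's question \cite{Kac}. Without a field, there are isospectral polygons \cite{GWW}, and the question is open for smooth domains \cite{CK}. Zelditch \cite{Z} proved determination within a generic class of analytic domains having a mirror symmetry. Hezari and Zelditch \cite{HZ} proved that ellipses of small eccentricity are determined among smooth domains. Analyticity is no guarantee in problems of this type: there are analytic, strictly convex, Steklov isospectral domains \cite{HST}.

With a field, inverse results have mainly concerned the recovery of potentials \cite{ER,DF} or the magnetic Steklov problem \cite{CS}. On the shape of a domain, strong field asymptotics give partial information. In the Neumann case one hears the maximum of $\kappa$ \cite{HM}, the value of $\kappa''$ at a unique non-degenerate maximum \cite{FH06}, and the distribution function of $\kappa$ \cite{Frank}. In the Dirichlet case, the description of edge states in \cite{FLRV} involves only the area and the perimeter. To our knowledge, the field had not been shown to determine any domain other than the disc.

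Our starting point is the dimensional reduction of Fahs, Le Treust, Raymond and V\~u Ng\d{o}c \cite{FLRV}. They show that, between two Landau levels, each branch of a dispersion curve carries a one-dimensional quantization rule whose coefficients are local in the curvature. We push this rule to all orders on a single branch. Its coefficients are analytic in the energy, so they remain spectral invariants at energies far from the window where they are measured.

\subsection{The first dispersion curve}
Let $\mathfrak h_\sigma=-\partial_\tau^2+(\sigma-\tau)^2$ on $\R_+$, with the Dirichlet or Neumann condition at $0$. Let $\mu(\sigma)$ be its lowest eigenvalue and $u_\sigma$ its positive normalized ground state. The following facts are classical, see \cite[Section 3.2]{FH10} and \cite[Proposition 1.1]{FLRV}. The function $\mu$ is analytic and tends to $+\infty$ at $-\infty$.
\begin{enumerate}[---]
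\item In the Dirichlet case, $\mu'=-u_\sigma'(0)^2<0$ and $\mu(+\infty)=1$. We set $\xi_0=+\infty$ and $\Theta=1$.
\item In the Neumann case, $\mu(+\infty)=1$ and $\mu$ has one critical point $\xi_0>0$. It is a non-degenerate minimum, with value $\Theta<1$.
\end{enumerate}
In both cases $\mu:(-\infty,\xi_0)\to(\Theta,+\infty)$ has a decreasing analytic inverse $E\mapsto\sigma(E)$. The infimum $\Theta'$ over $\sigma$ of the second eigenvalue satisfies $\Theta'>1$. Thus only one branch meets the energy range $(1,\Theta')$.

\begin{proposition}[{\cite[Corollary 1.10]{FLRV}}]\label{prop.source}
Let $I\subset(1,\Theta')$ be a compact interval. There is a smooth function $C$ such that the eigenvalues of $h^{-1}\mathscr L_h$ in $I$ coincide, with multiplicities and modulo $\O(\hbar^2)$, with the numbers
\[
\mu(\sigma)-\frac{2\pi\hbar}{L}C(\sigma),\qquad \sigma\in\frac{\hbar}{L}\Big(2\pi\Z+\frac{|\Omega|}{h}\Big),\quad \sigma\text{ near }\sigma(I).
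\]
\end{proposition}

We only need the following consequence. If $E_1\le E_2\le\dots$ are the eigenvalues of $h^{-1}\mathscr L_h$, then
\begin{equation}\label{eq.gap}
E_{k+1}-E_k=\frac{2\pi\hbar}{L}\,|\mu'(\sigma(E_k))|+\O(\hbar^2)\qquad\text{for }E_k\in I.
\end{equation}

\subsection{Results}

\subsubsection{Spectral invariants}
The first theorem holds for all smooth domains.

\begin{theorem}\label{thm.inv}
Let $\Omega$ and $\tilde\Omega$ be magnetically isospectral, for the Dirichlet or the Neumann condition.
\begin{enumerate}[\rm (i)]
\item If $\Omega$ is analytic, then so is $\tilde\Omega$.
\item We have $L=\tilde L$ and, for every continuous function $f$,
\[
\oint f(\kappa)=\oint f(\tilde\kappa),\qquad \oint f(\kappa)\,\kappa'^2=\oint f(\tilde\kappa)\,\tilde\kappa'^2.
\]
In particular, if $\Omega$ is convex, then so is $\tilde\Omega$.
\end{enumerate}
\end{theorem}

\subsubsection{The Dirichlet drum}
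A vertex $s_0$ is \emph{simple} if $\kappa''(s_0)\ne0$ and no other vertex has curvature $\kappa(s_0)$.

\begin{theorem}\label{thm.D}
For the Dirichlet condition, $\Omega$ is magnetically determined in each of the following cases:
\begin{enumerate}[\rm (i)]
\item $\Omega$ is analytic and has at least one simple vertex;
\item $\Omega$ has two orthogonal axes of symmetry and exactly four vertices.
\end{enumerate}
\end{theorem}

Case (i) requires neither symmetry nor convexity. It covers the generic situation where $\kappa$ has a unique, non-degenerate maximum. Case (ii) does not require analyticity. Since discs are determined by Theorem \ref{thm.inv}(ii), we obtain the following.

\begin{corollary}
For the Dirichlet condition, every ellipse is magnetically determined, whatever its eccentricity.
\end{corollary}

\subsubsection{The Neumann drum}
Near the critical value $\Theta$, Neumann edge states are trapped by the maxima of the curvature. This allows us to remove the assumption on the vertices.

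\begin{theorem}\label{thm.N}
For the Neumann condition, every analytic domain is magnetically determined.
\end{theorem}

\begin{remark}
\begin{enumerate}[\rm (i)]
\item In all these statements the competing domain is only assumed to be smooth.
\item We use infinitely many spectra, so Kac's original question is not answered here. The Dirichlet problem also remains open for the analytic domains with no simple vertex, apart from discs and those of Theorem \ref{thm.D}(ii).
\item Recovering a well from the sum of its two slopes and the sum of their inverses is an idea of Colin de Verdi\`ere \cite{CdV11}; see also \cite{GW}. For several wells, \cite{CdV11} assumes distinct critical values and weakly transverse periods. We cannot assume either, and we separate the wells differently.
\end{enumerate}
\end{remark}

\subsection{Organization of the article}
Section \ref{sec.2} defines the phase of an edge state to all orders and shows that it is a spectral invariant up to constants. Section \ref{sec.3} computes it at two Landau levels, which fixes the constants and gives Theorem \ref{thm.inv}(i). Section \ref{sec.4} studies it at high energy and gives Theorem \ref{thm.inv}(ii). Theorem \ref{thm.D} is proved in Section \ref{sec.5} and Theorem \ref{thm.N} in Section \ref{sec.6}. Appendix \ref{sec.app} shows that magnetically isospectral domains are isospectral along a sequence $h\to0$. Whenever two domains are compared, $h$ runs through this sequence.

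\section{The phase of an edge state}\label{sec.2}

\subsection{Formal edge states}
Write the distance to the boundary as $\hbar\tau$ and let $D_s=-i\partial_s$. After a change of gauge \cite[Appendix F]{FH10} and a constant normalization, functions supported near $\partial\Omega$ become functions $u(s,\tau)$ such that
\begin{equation}\label{eq.floquet}
u(s+L,\tau)=e^{i|\Omega|/h}u(s,\tau),
\end{equation}
with squared norm $\oint\int_0^\infty|u|^2a\,\dd\tau$. The operator $h^{-1}\mathscr L_h$ becomes
\begin{equation}\label{eq.N}
\begin{gathered}
\mathscr N=-a^{-1}\partial_\tau a\,\partial_\tau+(a^{-1}\mathcal T)^2,\\
a=1-\hbar\kappa\tau,\qquad \mathcal T=\hbar D_s-\tau+\tfrac12\hbar\kappa\tau^2.
\end{gathered}
\end{equation}
The boundary condition is $u=0$ or $\partial_\tau u=0$ at $\tau=0$. Let $\mathscr S$ be the Schwartz space of $[0,+\infty)$.

\begin{definition}
Let $E>\Theta$ and $\sigma=\sigma(E)$. A \emph{formal edge state} of energy $E$ is a formal solution of $(\mathscr N-E)u=0$ of the form
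\[
u=e^{\frac i\hbar\int_0^sp}\,U,\qquad p=\sigma+\sum_{j\ge1}\hbar^jp_j(s),\qquad U=u_\sigma(\tau)+\sum_{j\ge1}\hbar^jU_j(s,\tau).
\]
Here $p_j$ and $U_j$ are smooth and $L$-periodic in $s$, and $U_j$ takes values in $\mathscr S$ and satisfies the boundary condition. Its \emph{phase} is
\[
\Phi(E)=\oint p=\sum_{j\ge0}\hbar^j\phi_j(E),\qquad \phi_0(E)=L\sigma(E).
\]
\end{definition}

\begin{lemma}\label{lem.formal}
Formal edge states exist for every $E>\Theta$, and those of energy $E$ all have the same phase. The functions $\phi_j$ are real-valued and analytic on $(\Theta,+\infty)$.
\end{lemma}

\begin{proof}
We may divide $U$ by the periodic series $c=\langle U,u_\sigma\rangle_{L^2(\R_+)}=1+\O(\hbar)$ and add $\hbar D_s\log c$ to $p$. This does not change $\oint p$. So we may assume $U_j\perp u_\sigma$ for $j\ge1$. The coefficient of $\hbar^j$ in the equation then gives the Grushin system
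\begin{equation}\label{eq.grushin}
(\mathfrak h_\sigma-E)U_j+2p_j(\sigma-\tau)u_\sigma=F_j,\qquad\langle U_j,u_\sigma\rangle=0,
\end{equation}
where $F_j$ is a polynomial expression in $\tau$, $\kappa$, the terms of lower index, and their derivatives. Since $\langle2(\sigma-\tau)u_\sigma,u_\sigma\rangle=\mu'(\sigma)\ne0$, the scalar product with $u_\sigma$ determines $p_j$. The reduced resolvent of $\mathfrak h_\sigma$ at $E$ then determines $U_j$. This resolvent preserves $\mathscr S$, and both it and $u_\sigma$ are analytic in $\sigma$ on the scale of polynomially weighted Sobolev spaces. This proves existence, uniqueness and analyticity.

The imaginary part of $\int_0^\infty\bar u\,(\mathscr N-E)u\,a\,\dd\tau=0$ shows that the current $\operatorname{Re}\int_0^\infty a^{-1}\bar u\,\mathcal Tu\,\dd\tau$ does not depend on $s$. This current is the product of $\exp(-\frac2\hbar\int_0^s\operatorname{Im}p)$ and a periodic series with leading term $\mu'(\sigma)/2\neq 0$. Hence $\oint\operatorname{Im}p=0$.
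\end{proof}

\subsection{The quantization rule}
Let $\Phi_N=\sum_{j\le N}\hbar^j\phi_j$, and let $I\subset(1,\Theta')$ be a compact interval with non-empty interior.

\begin{proposition}\label{prop.BS}
For every $N\ge1$, uniformly for $E_k,E_l\in I$,
\[
\Phi_N(E_k)-\Phi_N(E_l)=2\pi\hbar\,(l-k)+\O(\hbar^{N+1}).
\]
\end{proposition}

\begin{proof}
We work in a slightly larger interval. Suppose that
\begin{equation}\label{eq.quant}
\hbar^{-1}\Phi_N(E)-h^{-1}|\Omega|\in2\pi\Z.
\end{equation}
Truncate $p$ and $U$ at order $N$, and multiply by $\chi(\hbar^{1/2}\tau)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. The resulting function satisfies \eqref{eq.floquet} and the boundary condition. Its norm is bounded below, and its image by $\mathscr N-E$ is $\O(\hbar^{N+1})$. So $E$ lies within $\O(\hbar^{N+1})$ of an eigenvalue.

Since $\Phi_N'(E)=L/\mu'(\sigma(E))+\O(\hbar)$, consecutive solutions of \eqref{eq.quant} have the spacing \eqref{eq.gap}. They therefore approximate consecutive eigenvalues. From one solution to the next, $\Phi_N$ decreases by $2\pi\hbar$.
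\end{proof}

\begin{corollary}\label{cor.const}
If $\Omega$ and $\tilde\Omega$ are magnetically isospectral, then $L=\tilde L$ and each function $\phi_j-\tilde\phi_j$ is constant on $(\Theta,+\infty)$.
\end{corollary}

\begin{proof}
Assume that the differences of index less than $j$ are constant. Given $E,E'$ in the interior of $I$, choose common eigenvalues $E_k\to E$ and $E_l\to E'$. Subtract the identities of Proposition \ref{prop.BS} for the two domains, with $N=j+1$, and divide by $\hbar^j$. In the limit, $(\phi_j-\tilde\phi_j)(E)=(\phi_j-\tilde\phi_j)(E')$. By analyticity this extends to $(\Theta,+\infty)$. The case $j=0$ gives $L=\tilde L$.
\end{proof}

\section{The phase at the Landau levels and consequences}\label{sec.3}

\subsection{Two explicit values}
Set $q=\kappa/2$. Let $\rho=\sum_{j\ge1}z^{-j}\rho_j(s)$ be the unique formal solution of
\begin{equation}\label{eq.riccati}
(z+D_s)\rho=q\,(1-\rho^2).
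\end{equation}
This is the Riccati equation of the Zakharov--Shabat system \cite{ZS}. The coefficients of $\oint q\rho$ are the conserved integrals of the modified KdV equation, whose link with plane curves is described in \cite{GP}.

\begin{proposition}\label{prop.landau}
In the Dirichlet case,
\[
\Phi(3)=2\pi\hbar,\qquad \Phi(5)=-\frac L{\sqrt2}+3\pi\hbar+\hbar\oint q\rho\quad\text{with }z=-\frac{\sqrt2}\hbar.
\]
In the Neumann case,
\[
\Phi(1)=0,\qquad \Phi(3)=-L+\pi\hbar+\hbar\oint q\rho\quad\text{with }z=-\frac2\hbar.
\]
\end{proposition}

\begin{proof}
Let $\vartheta(s)=\int_0^s\kappa$, so that $\vartheta(L)=2\pi$. In our coordinates the Landau ladder operators are
\[
b=\tfrac1{\sqrt2}e^{-i\vartheta}(a^{-1}\mathcal T-\partial_\tau),\qquad b^+=\tfrac1{\sqrt2}e^{i\vartheta}(a^{-1}\mathcal T+\partial_\tau).
\]
From $[\partial_\tau,a^{-1}\mathcal T]=\hbar\kappa a^{-2}\mathcal T-1$ we get $2b^+b=\mathscr N-1$ and $2bb^+=\mathscr N+1$.

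Let $f_0=c\,e^{\frac i\hbar\int_0^sp}$, where $c=1+\O(\hbar)$ and $p=\sigma+\O(\hbar)$ are periodic formal series and $\sigma\in\R$. We solve $bv_0=0$ with $v_0|_{\tau=0}=f_0$, order by order, as an ordinary differential equation in $\tau$. Each coefficient of $e^{-\frac i\hbar\int_0^sp}v_0$ is periodic in $s$ and is a polynomial in $\tau$ times $e^{\sigma\tau-\tau^2/2}$. The series $v_n=(b^+)^nv_0$ satisfy
\[
bv_n=nv_{n-1},\qquad\mathscr Nv_n=(2n+1)v_n.
\]
Moreover, $v_n$ is the product of $e^{\frac i\hbar\int_0^s(p+n\hbar\kappa)}$ and a periodic amplitude with leading term
\begin{equation}\label{eq.hermite}
2^{-n/2}(\sigma-\tau+\partial_\tau)^ne^{\sigma\tau-\tau^2/2}.
\end{equation}

Let $f_n=e^{-in\vartheta}v_n|_{\tau=0}$. Taking the sum and the difference of $e^{-i\vartheta}b^+v_n$ and $e^{i\vartheta}bv_n$ at $\tau=0$, we find
\begin{equation}\label{eq.rec}
\begin{aligned}
\sqrt2\,\hbar(D_s+n\kappa)f_n&=f_{n+1}+nf_{n-1},\\
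\sqrt2\,e^{-in\vartheta}\partial_\tau v_n|_{\tau=0}&=f_{n+1}-nf_{n-1}.
\end{aligned}
\end{equation}

First take $f_0=1$, so that $\sigma=0$ and $f_1=0$. Then $v_1$ satisfies the Dirichlet condition and $v_0$ satisfies the Neumann condition. Their leading terms \eqref{eq.hermite} do not vanish for $\tau>0$, so they are multiples of the respective ground states. This gives the first formula in each case.

Next, \eqref{eq.rec} gives $f_2=2\hbar^2(D_s+\kappa)D_sf_0-f_0$. The Dirichlet condition for $v_2$ is $f_2=0$, and the Neumann condition for $v_1$ is $f_2=f_0$. Both read
\begin{equation}\label{eq.ZS}
(D_s+\kappa)D_sf_0=\lambda^2f_0,\qquad\lambda=\sigma/\hbar,
\end{equation}
with $\sigma=-1/\sqrt2$ and $\sigma=-1$ respectively. Put $z=2\lambda$ and $y=\exp(i\int_0^s(\lambda+q\rho))$. By \eqref{eq.riccati},
\[
(D_s\mp q)\big[(1\pm\rho)y\big]=\lambda(1\mp\rho)y.
\]
Hence $f_0=e^{-i\vartheta/2}(1+\rho)y$ solves \eqref{eq.ZS}. It corresponds to $p=\sigma+\hbar(q\rho-q)$. The leading terms \eqref{eq.hermite} are multiples of $\tau(\tau+\sqrt2)e^{\sigma\tau-\tau^2/2}$ and $(1+\tau)e^{\sigma\tau-\tau^2/2}$, which are again ground states. So, up to a constant factor, $v_n$ is a formal edge state, with $n=2$ and $n=1$ respectively. Its phase is
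\[
\oint(p+n\hbar\kappa)=\sigma L+(2n-1)\pi\hbar+\hbar\oint q\rho.\qedhere
\]
\end{proof}

In each case, the first value does not depend on the domain. So the constants in Corollary \ref{cor.const} vanish, and we obtain the following.

\begin{corollary}\label{cor.equal}
If $\Omega$ and $\tilde\Omega$ are magnetically isospectral, then $\phi_j=\tilde\phi_j$ on $(\Theta,+\infty)$ for all $j$. In particular, $\oint q\rho=\oint\tilde q\tilde\rho$ as formal series in $z^{-1}$.
\end{corollary}

\subsection{Proof of Theorem \ref{thm.inv}(i)}
A curve with analytic curvature is analytic, so it remains to prove the next lemma. For Hill's equation, analyticity can be read from the spectral gaps \cite{Tru}. Here only the formal series is known, and we use a continuity argument in the spirit of \cite{KVZ}.

\begin{lemma}
Let $q,\tilde q$ be smooth, real and $L$-periodic, with $\oint q\rho=\oint\tilde q\tilde\rho$. If $q$ is analytic, then so is $\tilde q$.
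\end{lemma}

\begin{proof}
Write $q=\sum\hat q(\xi)e^{i\xi s}$, with $\xi\in\frac{2\pi}L\Z$, and iterate $\rho=(z+D_s)^{-1}(q-q\rho^2)$. The part of $L^{-1}\oint q\rho$ of degree $2m$ in $q$ is a sum of at most $4^m$ terms, indexed by binary trees, of the form
\[
\pm\sum_{\xi_1+\dots+\xi_{2m}=0}\ \prod_{i=1}^{2m}\hat q(\xi_i)\prod_{\nu=1}^{2m-1}(z+K_\nu)^{-1}.
\]
Each $K_\nu$ is the sum of the $\xi_i$ over a non-empty proper set of indices, so $-K_\nu$ is the sum over the complementary set.

For an even polynomial $W$, let $\mathcal I_W(q)$ be the coefficient of $z^{-1}$ in $W(z)L^{-1}\oint q\rho$. By assumption, $\mathcal I_W(q)=\mathcal I_W(\tilde q)$. The coefficient of $z^{-1}$ in $W(z)\prod_\nu(z+K_\nu)^{-1}$ is a divided difference of $W$. It equals $W^{(2m-2)}(K)/(2m-2)!$ for some $K$ with $|K|\le\max_\nu|K_\nu|$. In particular, the quadratic part of $\mathcal I_W(q)$ is
\[
Y^2=\sum_\xi W(\xi)|\hat q(\xi)|^2.
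\]

Let $\langle t\rangle=(1+t^2)^{1/2}$. For $k\ge1$ and $0<\delta\le1$, we choose
\[
W(x)=\langle\delta x\rangle^2\sum_{l=0}^k\frac{(\delta x)^{2l}}{(2l)!},\qquad \omega(x)=\Big(\sum_{l=0}^{2k}\frac{|\delta x|^l}{l!}\Big)^{1/2}.
\]
The binomial formula gives $\omega(x+y)\le\omega(x)\omega(y)$. Each odd term of $\omega^2$ is at most the sum of its two neighbours, so $\langle\delta x\rangle^2\omega^2\le3W$. Leibniz's rule gives $|W^{(j)}|\le(1+j^2)\delta^j\langle\delta x\rangle^2\omega^2$. Using both expressions of $K_\nu$, we get
\[
\langle\delta K\rangle^2\omega(K)^2\le\Big(\sum_{i<i'}\langle\delta\xi_i\rangle\langle\delta\xi_{i'}\rangle\Big)\prod_{i=1}^{2m}\omega(\xi_i).
\]
We have $\|\langle\delta\xi\rangle\omega\hat q\|_{\ell^2}^2\le3Y^2$ and, by the Cauchy--Schwarz inequality, $\|\omega\hat q\|_{\ell^1}\le C\delta^{-1/2}Y$. Apply Young's inequality with the factors $i,i'$ in $\ell^2$ and the others in $\ell^1$. For $m\ge2$, the part of degree $2m$ of $\mathcal I_W(q)$ is then at most $Y^2(C_0\delta Y^2)^{m-1}$ in modulus, where $C_0$ depends only on $L$. Therefore
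\begin{equation}\label{eq.boot}
C_0\delta Y^2\le\tfrac13\quad\Longrightarrow\quad|\mathcal I_W(q)-Y^2|\le\tfrac12Y^2.
\end{equation}
The same holds for $\tilde q$ and $\tilde Y$.

Since $q$ is analytic, there are $\delta_0,Y_0>0$ such that $Y\le Y_0$ for all $k$ and all $\delta\le\delta_0$. Decrease $\delta_0$ so that $4C_0\delta_0Y_0^2\le\frac13$. Then $|\mathcal I_W(\tilde q)|=|\mathcal I_W(q)|\le\frac32Y_0^2$, so \eqref{eq.boot} excludes the value $\tilde Y=2Y_0$. For fixed $k$, $\tilde Y^2$ is continuous in $\delta$. As $\delta\to0$, it tends to $\mathcal I_1(\tilde q)=\mathcal I_1(q)\le Y_0^2$. Hence $\tilde Y<2Y_0$ at $\delta=\delta_0$, for every $k$. Letting $k\to\infty$ gives
\[
\sum_\xi\cosh(\delta_0\xi)\,|\hat{\tilde q}(\xi)|^2\le4Y_0^2,
\]
and $\tilde q$ is analytic.
\end{proof}

\section{The phase at high energy}\label{sec.4}

As $E\to+\infty$, formal edge states become whispering gallery modes. The two integrals that emerge are magnetic versions of Lazutkin's parameter and of the second Marvizi--Melrose invariant \cite{Laz,MM}; see \cite{RB} for magnetic billiards. The field adds a free parameter $r$, the Larmor radius, and expanding in $r$ gives all the moments of the curvature.

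\begin{proposition}\label{prop.high}
There are constants $c_0,c_2>0$ and $\gamma_j$, independent of $\Omega$, such that for each $j\ge1$, as $k\to+\infty$,
\begin{multline*}
k^{\frac13-j}\phi_j(\mu(-k))=c_0\binom{2/3}{j}\oint\kappa^j\\
+k^{-\frac43}\Big[\gamma_j\oint\kappa^j-c_2\binom{-8/3}{j-4}\oint\kappa^{j-4}\kappa'^2\Big]+\O(k^{-2}).
\end{multline*}
The term containing $\kappa'$ is absent when $j<4$.
\end{proposition}

\begin{proof}
\emph{Rescaling.} Set
\[
\eta=k^{-\frac23},\quad r=k\hbar,\quad\tau=k^{-\frac13}x,\quad p=-k+k^{-\frac13}Q,\quad g=1+r\kappa.
\]
Then $a=1-\eta^2r\kappa x$. On amplitudes, $a^{-1}\mathcal T$ acts as $-k(1+\eta^2Z)$, where
\[
Z=a^{-1}\big(gx-Q-\eta rD_s-\tfrac12\eta^2r\kappa x^2\big).
\]
The equation of formal edge states becomes
\begin{equation}\label{eq.airy}
\big(-a^{-1}\partial_xa\,\partial_x+2Z+\eta^2Z^2-e(\eta)\big)U=0.
\end{equation}
Here $e(\eta)=k^{-2/3}(\mu(-k)-k^2)$ is the lowest eigenvalue of $\mathfrak a_\eta=-\partial_x^2+2x+\eta^2x^2$ on $\R_+$. If $Q=\sum_{j\ge1}r^jQ_j$, then $\oint Q_j=k^{\frac13-j}\phi_j(\mu(-k))$.

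\emph{Expansion in $\eta$.} By the min-max principle, the first two eigenvalues of $\mathfrak a_\eta$ tend to those of $\mathfrak a_0$. So the reduced resolvent at $e(\eta)$ is bounded on $L^2$, uniformly for small $\eta$. It is also uniformly bounded on $\mathscr S$. Indeed, if $(\mathfrak a_\eta-e(\eta))U=F$ and $w=\langle x\rangle^l$, then
\[
\int(2x-e(\eta))|wU|^2\le\|w'U\|^2+\|wF\|\|wU\|.
\]
This gives $\|wU\|\le C_l(\|wF\|+\|U\|)$, and the derivatives are controlled by the equation. Applying these bounds to the remainders, we see that the formal expansions in $\eta$ of $e(\eta)$, of the ground state and of the reduced resolvent are asymptotic expansions, the last two in $\mathscr S$. By the recursion \eqref{eq.grushin}, each $Q_j$ and each coefficient of $U$ has an asymptotic expansion in $\eta$.

We obtain a solution of \eqref{eq.airy} in formal series in $(r,\eta)$. At $r=\eta=0$, we have $Q=0$ and $U$ is the ground state of $\mathfrak a_0$. As in Lemma \ref{lem.formal}, all such solutions give the same $\oint Q$, and this remains true modulo $\eta^3$. So we may compute $\oint Q$ by expanding first in $\eta$, for small fixed $r$.

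\emph{Computation.} Let $\psi_g$ be the positive normalized ground state of $-\partial_x^2+2gx$. Its eigenvalue is $e(0)g^{2/3}$. Let $R_g$ be the corresponding reduced resolvent. We look for
\[
U=\psi_g+\eta U^{(1)}+\eta^2U^{(2)},\qquad Q=Q^{(0)}+\eta Q^{(1)}+\eta^2Q^{(2)},
\]
with $U^{(1)},U^{(2)}\perp\psi_g$. Modulo $\eta^3$, equation \eqref{eq.airy} is
\[
\big(-\partial_x^2+2gx-e(0)-2Q-2\eta rD_s+\eta^2T\big)U=0,
\]
where $T$ is a differential operator in $x$ that depends on $s$ only through the values of $r\kappa$ and $Q^{(0)}$.

At order $0$, we get $Q^{(0)}=c_0(g^{2/3}-1)$ with $c_0=e(0)/2>0$. At order $1$, since $\partial_s\psi_g\perp\psi_g$, we get $Q^{(1)}=0$ and $U^{(1)}=2rR_gD_s\psi_g$. At order $2$, we get
\[
Q^{(2)}=\gamma(r\kappa)-r\langle D_sU^{(1)},\psi_g\rangle,
\]
where $\gamma$ is a universal function, smooth near $0$. An integration by parts in $s$ gives
\[
\oint\langle D_sU^{(1)},\psi_g\rangle=2r\oint g'^2\,\langle R_g\partial_g\psi_g,\partial_g\psi_g\rangle.
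\]
By the scaling $\psi_g(x)=g^{1/6}\psi_1(g^{1/3}x)$, the last scalar product is $\frac12c_2g^{-8/3}$ for a constant $c_2$. This constant is positive, because $\partial_g\psi_g\neq0$ and $R_g$ is positive on $\psi_g^\perp$. Thus, modulo $\eta^3$,
\[
\oint Q=c_0\oint\big((1+r\kappa)^{\frac23}-1\big)+\eta^2\oint\Big(\gamma(r\kappa)-\frac{c_2\,r^4\kappa'^2}{(1+r\kappa)^{8/3}}\Big).
\]
It remains to take the coefficient of $r^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.inv}(ii)]
We know that $L=\tilde L$ and $\phi_j=\tilde\phi_j$. None of the binomial coefficients in Proposition \ref{prop.high} vanishes. The leading term gives $\oint\kappa^j=\oint\tilde\kappa^j$ for all $j$. The next term then gives $\oint\kappa^j\kappa'^2=\oint\tilde\kappa^j\tilde\kappa'^2$ for all $j\ge0$. We conclude by the Weierstrass theorem.
\end{proof}

\section{Reconstruction of the boundary}\label{sec.5}

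Let $\tilde\Omega$ be magnetically isospectral to $\Omega$. By Theorem \ref{thm.inv}, the two domains share the push-forward measures
\[
\nu_0=\kappa_*(\dd s),\qquad\nu_2=\kappa_*(\kappa'^2\dd s).
\]
Near a regular value $v$, their densities are
\[
d_0(v)=\sum_{\kappa(s)=v}|\kappa'(s)|^{-1},\qquad d_2(v)=\sum_{\kappa(s)=v}|\kappa'(s)|.
\]
If $\tilde\kappa-v$ vanishes to order at least $l$ at some point, then for small $\delta$
\begin{equation}\label{eq.order}
\nu_0([v-\delta,v+\delta])\ge c\,\delta^{1/l},\qquad c>0.
\end{equation}
To prove congruence, it suffices to show that $\tilde\kappa(s)=\kappa(s_1\pm s)$ for some $s_1$ and one choice of sign.

\subsection{Proof of Theorem \ref{thm.D}(i)}
By Theorem \ref{thm.inv}(i), $\tilde\kappa$ is analytic. Let $v_0$ be the curvature at the simple vertex. We assume that this vertex is a local minimum; otherwise we argue with $-\kappa$ and $-\tilde\kappa$. We have $\nu_0([v_0-\delta,v_0+\delta])=\O(\delta^{1/2})$. By \eqref{eq.order}, all the critical points of $\tilde\kappa$ on the level $v_0$ are non-degenerate. Let $m\geq 0$ be the number of local minima among them.

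Near the $i$-th of these minima there is an analytic parametrization $x\mapsto s_i(x)$ such that $\tilde\kappa(s_i(x))=v_0+x^2$ and $t_i:=s_i'>0$. Let $t$ be the corresponding function for the simple vertex of $\Omega$. For small $x>0$, the $i$-th minimum contributes
\[
\frac{t_i(x)+t_i(-x)}{2x}\qquad\text{and}\qquad 2x\Big(\frac1{t_i(x)}+\frac1{t_i(-x)}\Big)
\]
to $d_0(v_0+x^2)$ and $d_2(v_0+x^2)$. These are odd Laurent series in $x$. The regular points on the level $v_0$ contribute even series, and the local maxima contribute nothing. Comparing odd parts, we get
\begin{align*}
t(x)+t(-x)&=\sum_{i=1}^m\big(t_i(x)+t_i(-x)\big),\\
\frac1{t(x)}+\frac1{t(-x)}&=\sum_{i=1}^m\Big(\frac1{t_i(x)}+\frac1{t_i(-x)}\Big).
\end{align*}
In particular $m\ge1$. Multiplying the two identities at $x=0$ gives
\[
1=\sum_i t_i(0)\sum_i t_i(0)^{-1}\ge m^2,
\]
so $m=1$. Two positive numbers are determined, up to order, by their sum and the sum of their inverses. Hence $(t_1(x)-t(x))(t_1(x)-t(-x))=0$ near $0$, and one of the two analytic factors vanishes identically. So $\tilde\kappa$ coincides with a translate of $\kappa$ or of $\kappa(-\,\cdot)$ on an interval, and then everywhere by analyticity.\qed

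\subsection{Proof of Theorem \ref{thm.D}(ii)}
The four vertices are the boundary points on the axes. They bound four congruent arcs, each mapped by $\kappa$ diffeomorphically onto $J=(\min\kappa,\max\kappa)$. Thus $|\kappa'|=y(\kappa)$ for a smooth positive function $y$ on $J$, and
\[
\nu_0=4y^{-1}\dd v,\qquad\nu_2=4y\,\dd v.
\]
So $\tilde\kappa$ has range $\bar J$ and, by \eqref{eq.order}, no critical value in $J$. The set $\tilde\kappa^{-1}(J)$ therefore consists of finitely many arcs, say $n$, each mapped diffeomorphically onto $J$. Write $|\tilde\kappa'|=y_i(\tilde\kappa)$ on the $i$-th arc. Since $\nu_0$ has no atom, the complement of these arcs consists of $n$ points. The four-vertex theorem for simple closed curves \cite{DGPV} gives $n\ge4$. On the other hand,
\[
16=d_0d_2=\sum_{i=1}^ny_i^{-1}\sum_{i=1}^ny_i\ge n^2.
\]
Hence $n=4$, and the equality case of the Cauchy--Schwarz inequality gives $y_i=y$ for all $i$. Both curvatures thus go twice up and down $J$ with the same speed, so one is a translate of the other.\qed

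\section{Trapped states in the Neumann case}\label{sec.6}

In this section the boundary condition is that of Neumann. We set
\[
\eps=h^{\frac14},\qquad\hbar D_s=\xi_0+\eps P,\qquad\mathscr A=\eps^{-2}(h^{-1}\mathscr L_h-\Theta),
\]
\[
\alpha=\tfrac12\mu''(\xi_0)>0,\qquad C_1=\tfrac13u_{\xi_0}(0)^2>0,\qquad V=-C_1\kappa.
\]
After a gauge transformation, $P$ is $\eps D_s$ with a Floquet condition. All estimates are uniform in the Floquet parameter. It is known that $\mathscr A$ behaves like $\alpha P^2+V$, see \cite{FH06,Frank,FLRV}. We need two more orders, but only the form of the corrections.

\subsection{Dimensional reduction}
Let $\chi_1,\chi_2$ be smooth functions of $\eps^{1/2}\tau$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=1$ for $\eps^{1/2}\tau\le1$ and $\chi_2=1$ for $\eps^{1/2}\tau\ge2$.

\begin{lemma}\label{lem.conc}
Let $K>0$ and let $\eps$ be small. Let $\psi\in H^1(\Omega)$ satisfy $\|\psi\|=1$ and $\langle\mathscr A\psi,\psi\rangle\le K$ in the form sense. Then there is a function $f(s)$ such that
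\[
\|f\|+\|Pf\|\le C_K,\qquad\|\psi-\chi_1u_{\xi_0}f\|\le C_K\eps.
\]
\end{lemma}

\begin{proof}
Let $u=\chi_1\psi$, and set
\[
\mathbf e(u)=|u|^2+|\partial_\tau u|^2+|(\hbar D_s-\tau)u|^2,\qquad\mathfrak q(u)=\iint\big(\mathbf e(u)-(1+\Theta)|u|^2\big),
\]
the integral being taken with respect to $\dd s\,\dd\tau$. We use the IMS localization formula, the bound $\mathscr L_h\ge h$ on $H_0^1(\Omega)$, and \eqref{eq.N}. The localization error is $\O(\eps)$ and is supported where $\eps\le\eps^2\tau^2$. We obtain
\begin{equation}\label{eq.IMS}
K\eps^2\ge\mathfrak q(u)+c\|\chi_2\psi\|^2-C\eps^2\iint_{\tau\le2\eps^{-1/2}}\langle\tau\rangle^2\mathbf e(u).
\end{equation}

Expand $u$ in the orthonormal eigenfunctions $e_\sigma$ of $\hbar D_s$, labelled by their eigenvalues. Let $u^\parallel=\sum f_\sigma e_\sigma u_\sigma$ be the orthogonal projection of $u$ on the span of the $e_\sigma u_\sigma$ with $|\sigma-\xi_0|\le1$. Set $u^\perp=u-u^\parallel$ and $f=\sum f_\sigma e_\sigma$, so that $\|f\|\le C$. The minimum of $\mu$ is non-degenerate, and the spectrum of $\mathfrak h_\sigma$ on the remaining modes lies above $\Theta+c$. Hence
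\[
\mathfrak q(u)=\mathfrak q(u^\parallel)+\mathfrak q(u^\perp)\ge c\eps^2\|Pf\|^2+c\iint\mathbf e(u^\perp).
\]
The last term of \eqref{eq.IMS} is at most $C\eps^2\|f\|^2+C\eps\iint\mathbf e(u^\perp)$ in modulus. It follows that $\|Pf\|\le C_K$ and $\|u^\perp\|+\|\chi_2\psi\|\le C_K\eps$. Finally, $\|u^\parallel-u_{\xi_0}f\|\le C\eps\|Pf\|$ and $\psi=\chi_1u+\chi_2^2\psi$.
\end{proof}

\begin{proposition}\label{prop.red}
There are real constants $a_i,b_i$, independent of $\Omega$, with the following property. Set
\[
m_0=\alpha\xi^2+V,\qquad m_1=a_1\xi^3+a_2\xi V,\qquad m_2=b_1\xi^4+b_2\xi^2V+b_3V^2.
\]
For every $K>0$ there is a real $\zeta\in C_c^\infty(\R)$, with $\zeta(\xi)=1$ on $\{m_0\le K\}$, such that the eigenvalues of $\mathscr A$ below $K-1$ coincide modulo $\O(\eps^3)$ with those of
\[
\mathscr M=\mathrm{Op}^{\mathrm W}_\eps\big(m_0+\zeta(\xi)(\eps m_1+\eps^2m_2)\big).
\]
Here $\mathrm{Op}^{\mathrm W}_\eps$ is the Weyl quantization that maps $\xi$ to $P$.
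\end{proposition}

\begin{proof}
\emph{Formal reduction.} Consider real formal series in two non-commuting letters $X$ and $Y$, of weights $1$ and $2$. Let $*$ reverse the words. Replacing $\hbar D_s$ by $\xi_0+X$ and $\hbar\kappa$ by $Y$ in \eqref{eq.N} gives a series $N=\sum N_k$, graded by weight, with $N_0=\mathfrak h_{\xi_0}$.

We solve $NJ=JM$ with $J_0=u_{\xi_0}$ and $M_0=\Theta$. The coefficients of $M$ are scalars, and those of $J$ are functions in $\mathscr S$ satisfying the Neumann condition. In weight $k\geq1$ the equation is
\[
(N_0-\Theta)J_k=u_{\xi_0}M_k+\sum_{0<l<k}J_lM_{k-l}-\sum_{0\le l<k}N_{k-l}J_l.
\]
We choose $M_k$ so that the right side is orthogonal to $u_{\xi_0}$, and then solve for $J_k$.

The series $N$ is symmetric for the pairing $(J,J')=\int_0^\infty J^*(1-\tau Y)J'\,\dd\tau$. Let $G=(J,J)=1+\cdots$, and replace $J$ by $JG^{-1/2}$ and $M$ by $G^{1/2}MG^{-1/2}$. Then $(J,J)=1$ and $M=(J,NJ)=M^*$.

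For $Y=0$, $M$ is the Taylor series of $\mu(\xi_0+X)$. For $X=0$, first-order perturbation theory shows that the coefficient of $Y$ is
\[
\big\langle\big(\partial_\tau+2\tau(\xi_0-\tau)^2+\tau^2(\xi_0-\tau)\big)u_{\xi_0},u_{\xi_0}\big\rangle=-C_1,
\]
see \cite[Lemma B.4]{FLRV}. So $M_1=0$ and $M_2=\alpha X^2-C_1Y$. By symmetry, $M_3$ is a combination of $X^3$ and $XY+YX$, and $M_4$ is a combination of $X^4$, $X^2Y+YX^2$, $XYX$ and $Y^2$. Substituting $X=\eps P$ and $Y=\eps^2\kappa$ gives
\[
\sum_{k\le4}M_k=\Theta+\eps^2\,\mathrm{Op}^{\mathrm W}_\eps(m_0+\eps m_1+\eps^2m_2)+\O(\eps^6),
\]
with $m_1$ and $m_2$ of the stated form.

\emph{Comparison of spectra.} Let $\mathcal J$ be obtained from $\chi_1\sum_{k\le4}J_k$ by the same substitution. Let $K'>K$, to be fixed below, and take $\zeta=1$ near $\{m_0\le K'+1\}$. Let $\mathcal F$ be the spectral subspace of $\mathscr M$ for $(-\infty,K']$. By the semiclassical functional calculus \cite[Chapter 14]{Zw}, for each $l$, $P^l$ is uniformly bounded on $\mathcal F$ and $P^l(1-\zeta(P))$ is $\O(\eps^\infty)$ on $\mathcal F$. The map $\mathcal J$ sends $\mathcal F$ into the domain of $\mathscr A$, and the formal identities give, in operator norm on $\mathcal F$,
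\[
\mathscr A\mathcal J-\mathcal J\mathscr M=\O(\eps^3),\qquad(\mathcal J|_{\mathcal F})^*\mathcal J|_{\mathcal F}=1+\O(\eps^5).
\]
So, up to $\O(\eps^3)$, $\mathscr A$ is block diagonal with respect to $\mathcal{JF}\oplus(\mathcal{JF})^\perp$, and its first block is unitarily equivalent to $\mathscr M|_{\mathcal F}$.

Let $\psi$ and $f$ be as in Lemma \ref{lem.conc}, and let $f_{\mathcal F}$ be the projection of $f$ on $\mathcal F$. Since $\mathscr M=\alpha P^2+V+\O(\eps)$, we have $\|f-f_{\mathcal F}\|^2\le C_K'/K'$ for small $\eps$, with $C'_K$ independent of $K'$. We fix $K'$ so that this bound is at most $1/16$. Then $\|\psi-\mathcal Jf_{\mathcal F}\|\le\frac12$ for small $\eps$, so $\psi\notin(\mathcal{JF})^\perp$. Hence the second block is at least $K$, and the min-max principle concludes the proof.
\end{proof}

\subsection{Quantization in the wells}
Assume now that $V$ is analytic and not constant. Let $v_0=\min V$, and choose $v_1>v_0$ such that $(v_0,v_1]$ contains no critical value. A \emph{well} $w$ is a component of $\{V<v_1\}$. It is an arc containing one critical point, where $V=v_0$. For $E\in(v_0,v_1)$, set
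\[
S_w(E)=\frac2{\sqrt\alpha}\int_w(E-V)_+^{1/2}\,\dd s,\qquad G_w(E)=\int_wV'^2(E-V)_+^{1/2}\,\dd s.
\]
These functions are analytic, and $S_w'>0$.

We use the second-order Bohr--Sommerfeld rule \cite{CdV05,ILR}, which reads as follows. Consider the Weyl quantization on $\R$ of a real symbol $m_0+\eps m_1+\eps^2m_2$ in $S(\langle\xi\rangle^2)$, with $m_0+i$ elliptic. Take a compact interval of regular values of $m_0$, lying below $\liminf_\infty m_0$, on which each level set is a single closed curve $\Gamma_E$. Let $t$ be the Hamiltonian time on $\Gamma_E$. Modulo $\O(\eps^3)$, the eigenvalues in this interval are the solutions of
\[
\int_{\Gamma_E}\xi\,\dd s-\eps\int_{\Gamma_E}m_1\,\dd t+\eps^2R(E)\in2\pi\eps(\Z+\tfrac12),
\]
\[
R=\beta_1\frac{\dd}{\dd E}\int_{\Gamma_E}\det m_0''\,\dd t+\beta_2\int_{\Gamma_E}m_2\,\dd t+\beta_3\frac{\dd}{\dd E}\int_{\Gamma_E}m_1^2\,\dd t.
\]
The $\beta_i$ are numerical constants. We only need to know that $|\beta_1|=\frac1{24}\neq0$.

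\begin{proposition}\label{prop.wells}
In each compact subinterval of $(v_0,v_1)$, the eigenvalues of $\mathscr A$ are, as a set and modulo $\O(\eps^3)$, the solutions of
\begin{equation}\label{eq.wells}
S_w(E)+\eps^2R_w(E)\in2\pi\eps(\Z+\tfrac12),
\end{equation}
where $w$ runs over the wells. The analytic functions $R_w$ have the form
\begin{equation}\label{eq.R}
R_w(E)=\beta\,G_w'''(E)+\int_{w\cap\{V<E\}}\frac{\Pi(E,V)}{\sqrt{E-V}}\,\dd s,
\end{equation}
with a constant $\beta\ne0$ and a polynomial $\Pi$ that do not depend on $\Omega$ or $w$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop.red}, we may replace $\mathscr A$ by $\mathscr M$. Identify $w$ with an interval of $\R$. Extend $V|_w$ to a smooth function on $\R$ that is at least $v_1$ outside $w$ and constant near infinity. The formula for $\mathscr M$ then defines an operator $\mathscr M_w$ on $L^2(\R)$. By ellipticity, the relevant eigenfunctions of $\mathscr M$ and of the $\mathscr M_w$ are $\O(\eps^\infty)$, with their derivatives, outside a compact subset of the wells. Cutoffs and gauge transformations thus turn eigenfunctions on either side into $\O(\eps^\infty)$ quasimodes on the other.

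We apply the rule above to $\mathscr M_w$. On $\Gamma_E$ we have $\alpha\xi^2=E-V$ and $\dd t=\dd s/(2\alpha\xi)$. The integral of $m_1$ vanishes because $m_1$ is odd in $\xi$. The symbol $m_2$ is a polynomial in $(E,V)$, and $m_1^2$ is such a polynomial times $E-V$. These two terms give the integral in \eqref{eq.R}. Finally, $\det m_0''=2\alpha V''$, and an integration by parts gives
\[
\int\frac{V''\,\dd s}{\sqrt{E-V}}=2\frac{\dd}{\dd E}\int V''\sqrt{E-V}\,\dd s=\frac{\dd}{\dd E}\int\frac{V'^2\,\dd s}{\sqrt{E-V}}=2G_w''.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm.N}}
Let $\Omega$ be analytic and let $\tilde\Omega$ be magnetically isospectral to it. By Theorem \ref{thm.inv}, $\tilde V$ is analytic and has the same range as $V$. If $V$ is constant, the two domains are congruent discs. Otherwise, we choose one interval $(v_0,v_1)$ that suits both.

\subsubsection{Two wells have the same rule}
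Locally the spectrum is a union of approximate arithmetic progressions, which must be separated. A problem of the same kind occurs for the Steklov spectrum \cite{GPPS}.

Among the wells of both domains, choose one for which $S_w$ is largest at the midpoint of $(v_0,v_1)$. Exchanging the domains if necessary, it is a well $\tilde w$ of $\tilde\Omega$. Write $\tilde S,\tilde R$ for its functions, and $S_i,R_i$, $1\le i\le m$, for those of the wells of $\Omega$.

Call $i$ \emph{resonant} if $S_i'/\tilde S'$ is a rational constant $\theta_i$. All the actions tend to $0$ at $v_0$, so in that case $S_i=\theta_i\tilde S$ and $0<\theta_i\le1$. Let $D\geq1$ be a common denominator of these $\theta_i$. If $i$ is not resonant, the analytic function $S_i'/\tilde S'$ is rational on an at most countable set. Fix $E_*\in(v_0,v_1)$ outside these sets.

Let $E^{(n)}$ be the solution near $E_*$ of $\tilde S+\eps^2\tilde R=2\pi\eps(n+\frac12)$. Take $m+1$ consecutive multiples $n$ of $D$ for which $E^{(n)}=E_*+\O(\eps)$. By Proposition \ref{prop.wells} and isospectrality, each $E^{(n)}$ satisfies \eqref{eq.wells} modulo $\O(\eps^3)$ for some well of $\Omega$. Two of these integers, say $n$ and $n+lD$ with $1\le l\le m$, use the same well $i$. Along a subsequence, $i$ and $l$ do not depend on $\eps$. Subtract the two conditions, divide by $2\pi\eps$ and let $\eps\to0$. This gives
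\[
lD\,S_i'(E_*)/\tilde S'(E_*)\in\Z.
\]
By the choice of $E_*$, the index $i$ is resonant. Since $\theta_in\in\Z$, the condition at $E^{(n)}$ becomes
\[
\pi\eps(\theta_i-1)+\eps^2(R_i-\theta_i\tilde R)(E_*)\in2\pi\eps\Z+\O(\eps^3).
\]
As $0<\theta_i\le1$, this forces $\theta_i=1$, and then $R_i(E_*)=\tilde R(E_*)$. One index $i$ occurs for uncountably many $E_*$. By analyticity, the corresponding well $w$ satisfies $S_w=S_{\tilde w}$ and $R_w=R_{\tilde w}$ on $(v_0,v_1)$.

\subsubsection{These two wells are congruent}
This step follows \cite{CdV11}. Let $y_\pm(v)$ be the values of $|V'|$ at the two points of $w$ where $V=v$. The Abel transform is injective, so $S_w=S_{\tilde w}$ gives
\begin{equation}\label{eq.sum}
y_+^{-1}+y_-^{-1}=\tilde y_+^{-1}+\tilde y_-^{-1}.
\end{equation}
The integrals in \eqref{eq.R} therefore agree for $w$ and $\tilde w$. So $G_w-G_{\tilde w}$ is a polynomial of degree at most $2$.

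At the bottom of $w$, we have $V-v_0\sim c(s-s_0)^{2k}$ for some $c>0$ and $k\geq1$. By \eqref{eq.sum}, $c$ and $k$ are the same for $\tilde w$. By scaling, both $G_w(v_0+x)$ and $G_{\tilde w}(v_0+x)$ are equivalent to the same multiple of $x^{\frac52-\frac1{2k}}$ as $x\to0^+$. Their difference is thus $o(x^2)$, and so it vanishes. A second Abel inversion gives
\[
y_++y_-=\tilde y_++\tilde y_-.
\]
Together with \eqref{eq.sum} and analyticity, this shows that $\tilde y_+=y_+$ or $\tilde y_+=y_-$. Hence $\tilde\kappa(s)=\kappa(s_1\pm s)$ on an interval, and then everywhere. The domains are congruent.\qed

\appendix
\section{Reduction to strong fields}\label{sec.app}

Suppose that $\Omega$ and $\tilde\Omega$ are isospectral for all $B$ in an infinite set. If this set is unbounded, evenness in $B$ provides a sequence $h\to0$. Otherwise, the set has a finite accumulation point.

Let $\Lambda=(H_0+1)^{-1/2}$. By Weyl's law, $\Lambda$ belongs to the Schatten class of order $4$. The quadratic form of $H_B+1$ gives
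\[
(H_B+1)^{-1}=\Lambda\,T(B)^{-1}\Lambda,
\]
where $T(B)$ is a polynomial in $B$ with bounded coefficients, invertible for real $B$. So $B\mapsto(H_B+1)^{-1}$ is real-analytic in the Hilbert--Schmidt norm, and $\operatorname{Tr}(H_B+1)^{-n}$ is real-analytic on $\R$ for each $n\ge2$. By the identity theorem, these traces agree for the two domains at every $B$. They determine the eigenvalues with multiplicities, so the domains are isospectral for all $B$.

\end{document}
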